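\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\tr}{tr}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\title{Exact Euclidean Form and Vanishing of the Gauge-Fixed
Lorentzian Type IIB Matrix Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lorentzian type IIB (IKKT) matrix model has a non-compact symmetry
group, and it has been proposed to define the model by dividing out
this group with the Faddeev--Popov method. We decide whether the result
is well defined and whether it is equivalent to the Euclidean model.
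For every matrix size $N$ we prove that the gauge-fixed oscillatory
integral converges, independently of the cutoff, to a Euclidean
integral containing a signed sum over Gribov copies. For Lorentz
invariant observables in $D$ dimensions this sum is the Euler
characteristic of $\mathbb{RP}^{r-1}$, where $r=\min(N^2-1,D)$. For odd
$r$ the two models therefore agree exactly. For even $r$, and in
particular for the type IIB model with any $N\geq 3$, the partition
function is zero and normalized expectation values depend on the
cutoff. The Euclidean formula also holds with a mass term of negative
coefficient $\gamma$. The case of fixed $\gamma>0$ is not covered.
\end{abstract}

\section{Introduction}

The type IIB matrix model of Ishibashi, Kawai, Kitazawa and Tsuchiya
\cite{IKKT} is a candidate for a non-perturbative definition of
superstring theory. Its Euclidean version is an absolutely convergent
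integral, as was found numerically by Krauth, Nicolai and Staudacher
\cite{KNS} and proved by Austing and Wheater \cite{AW}. Since the work
of Kim, Nishimura and Tsuchiya \cite{KNT}, much attention has gone to
the Lorentzian version, from which time as well as space is supposed to
emerge.

Formally, the Lorentzian partition function is
\begin{equation}\label{formal}
  \int e^{iS(A)}\,P(A)\,dA .
\end{equation}
Here $A=(A_0,\dots,A_9)$ consists of traceless hermitian matrices, $S$
is a quartic polynomial of indefinite sign, and the Pfaffian $P$ comes
from the fermions. The integrand is constant on the non-compact orbits
of the Lorentz group, and it does not decay transversally to them. One
can give \eqref{formal} a meaning by rotating the contours of $A_0$ and
of the spatial matrices. This returns the Euclidean model \cite{Nish}.

Asano, Nishimura, Piensuk and Yamamori \cite{ANPY} objected that this
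procedure breaks Lorentz symmetry. They proposed to integrate over the
space of orbits instead, using the gauge condition $\tr A_0A_i=0$. Their
model is now used in simulations \cite{CNT,AAH}. It still needs a
convergence factor, which was expected to be harmless \cite{ANPY}. Chou,
Nishimura and Tripathi \cite{CNT} asked whether it is equivalent to the
Euclidean model. From Monte Carlo data for bosonic $2\times2$ matrices
in five dimensions they concluded that it is not, and they predicted
the same for the type IIB model at large $N$. To our knowledge, neither
the convergence nor the relation between the two models has been
established for general $N$.

A small example shows what can go wrong. Take two vectors
$A_0,A_1\in\mathbb{R}^M$, $M\geq2$, of lengths $x$ and $y$, with action
$m(y^2-x^2)$, $m>0$. With a Gaussian cutoff the gauge-fixed integral is
proportional to
\[
  \int_0^\infty\!\!\int_0^\infty (xy)^{M-2}(x^2+y^2)\,
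  e^{im(y^2-x^2)-\epsilon(x^2+y^2)}\,dx\,dy
  =\frac{\mathrm{const}\cdot\epsilon}{(\epsilon^2+m^2)^{(M+1)/2}} .
\]
The Faddeev--Popov determinant $x^2+y^2$ is positive and there are no
Gribov copies. Nevertheless the integral tends to zero.

We show that the same happens in the type IIB model. A deformation of
the contour turns the hyperbolic space of time directions into a
sphere, on which the gauge condition has several solutions with
alternating signs. Signed sums over Gribov copies go back to Hirschfeld
\cite{Hir}. Their cancellation in compact lattice gauge theory is
Neuberger's $0/0$ problem \cite{Neu}, which reflects the vanishing of an
Euler characteristic \cite{Sch}. Alternating signs between indefinite
and Euclidean domains are also known from hyperbolic
Hubbard--Stratonovich transformations \cite{FWZ}. As in \cite{MHZ}, we
keep track of them by treating the Jacobian as a holomorphic factor,
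with no absolute value, during the deformation.

The paper is organized as follows. Section \ref{Results} fixes the
setting and states the theorem together with two corollaries on
normalized expectation values. Section \ref{Examples} specializes them
to three models. Section \ref{Proof} proves the theorem in three steps,
each summarized in a lemma, and then derives the corollaries. The
appendix recalls why the gauge-fixed measure is the quotient measure.

\section{Statement of result}\label{Results}

Let $\hh$ be the space of traceless hermitian $N\times N$ matrices,
$N\geq2$, with scalar product $\tr XY$. Its dimension is $M=N^2-1$. Let
$D=d+1\geq4$, and write elements of $\hh^D$ as $A=(A_0,\bA)$ with
$\bA=(A_1,\dots,A_d)$. The symbol $|\cdot|$ always denotes the positive
definite (Hilbert--Schmidt) norm. Put
\[
  E=\frac N2\sum_{i=1}^d\big|[A_0,A_i]\big|^2,\qquad
  B=\frac N2\sum_{1\leq i<j\leq d}\big|[A_i,A_j]\big|^2,\qquad
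  Q=|\bA|^2-|A_0|^2 .
\]
The action is
\[
  S=B-E+mQ,\qquad m\geq0 .
\]
In the notation of \cite{ANPY,CNT} one has $m=-\gamma N/2$. The original
model is $m=0$.

In the supersymmetric models $D\in\{4,6,10\}$, and $P$ is the fermionic
Pfaffian. It is a non-zero homogeneous polynomial of degree $p=(D-2)M$,
invariant under $SU(N)$ and under the Lorentz group, by which we always
mean the connected group. In the bosonic models $P=1$ and $p=0$, and we
exclude $(N,D)=(2,4)$.

The gauge slice, its measure and the Faddeev--Popov determinant are
\begin{gather*}
  \Sigma=\{A\mid A_0\neq0,\ \tr A_0A_i=0 \text{ for } i=1,\dots,d\},\\
  d\sigma=\prod_{i=1}^d\delta(\tr A_0A_i)\,dA
  =|A_0|^{-d}\,dA_0\prod_{i=1}^d dA_i^{\perp},\\
  \Delta=\det\big(|A_0|^2\delta_{ij}+\tr A_iA_j\big)_{i,j=1}^d ,
\end{gather*}
where $dA_i^\perp$ is Lebesgue measure on the orthogonal complement of
$A_0$. For $M\geq D$ the measure $\Delta\,d\sigma$ is the quotient of
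$dA$ by the Lorentz boosts; see appendix \ref{App}. For $M<D$ we follow
\cite[eq.~(26)]{ANPY} in giving no weight to the locus $A_0=0$.

To describe the admissible cutoffs, let $V$ be the vector field that
generates the flow
\[
  \varphi_t(A)=(e^{-2t}A_0,\;e^{t}\bA).
\]
Let $\cS^k$ be the space of smooth functions $g$ on $\hh^D\setminus\{0\}$
with $|V^jg|\leq C_j(1+|A|)^k$ for all $j\geq0$. We say that
$g_\epsilon\to g$ \emph{boundedly} in $\cS^k$ if these bounds are uniform
in $\epsilon$ and $V^jg_\epsilon\to V^jg$ pointwise for all $j$. A
\emph{cutoff} is a family $\theta_\epsilon$ which tends to $1$ boundedly
in $\cS^0$ and for which each $V^j\theta_\epsilon$ decays faster than any
power of $|A|$. An example is $\theta(\epsilon A)$ for any Schwartz
function with $\theta(0)=1$. The gauge-fixed model of \cite{ANPY} is
\[
  Z_\epsilon[O]=\int_\Sigma \theta_\epsilon\,O\,P\,e^{iS}\,\Delta\,d\sigma,
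  \qquad \langle O\rangle_\epsilon=\frac{Z_\epsilon[O]}{Z_\epsilon[1]} .
\]

The Euclidean model is obtained from the substitution
\[
  w(X)=(\omega_0X_0,\;\omega_1\bX),\qquad
  \omega_0=e^{-3\pi i/8},\quad\omega_1=e^{\pi i/8}.
\]
One has $iS\circ w=-S_E$, where $S_E=E+B+e^{-\pi i/4}m|X|^2$. We define
\[
  \cE[f]=\omega_0^{M}\omega_1^{dM}\int_{\hh^D}f(X)\,P(wX)\,e^{-S_E(X)}\,dX .
\]
Since $\omega_0=-i\omega_1$, the map $w$ conjugates $SO(D)$ into the
complex Lorentz group. Hence $O\circ w$ is $SO(D)$ invariant whenever $O$
is a Lorentz invariant polynomial. In particular, $P\circ w$ is the
Euclidean Pfaffian up to a constant factor.

We use the following theorem of Austing and Wheater
\cite[eqs.~(2.36), (2.38), (4.22), (4.24)]{AW}:
\begin{equation}\label{AWbound}
  \int_{\hh^D}|X|^k\,|P(wX)|\,e^{-(E+B)}\,dX<\infty
  \qquad\text{for }0\leq k<k_c ,
\end{equation}
where $k_c=2(D-3)$ in the supersymmetric models and
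$k_c=2(N-1)(D-2)-D$ in the bosonic models. We need it only for $m=0$.
For $m>0$ we set $k_c=\infty$.

Finally, let
\[
  r=\min(N^2-1,\,D).
\]
For almost every $X$ the $D\times D$ matrix $T_{\mu\nu}=\tr X_\mu X_\nu$
has exactly $r$ non-zero eigenvalues $\lambda_1>\dots>\lambda_r>0$. Let
$\pm u_1,\dots,\pm u_r$ be the corresponding unit eigenvectors. For $u$
in the unit sphere $\mathbb{S}^d$ choose $R_u\in SO(D)$ with $R_ue_0=u$.
If $f$ is invariant under the group $SO(d)$ of spatial rotations, then
\[
  f_j(X)=\tfrac12\Big(f\big(R_{u_j}^{-1}X\big)+f\big(R_{-u_j}^{-1}X\big)\Big)
\]
does not depend on these choices. It is the value of $f$ when the $j$-th
principal axis of $X$ is taken as the time axis.

\begin{thm}\label{main}
Let $m\geq0$, let $O$ be a polynomial of degree less than $k_c$, and put
$c_d=2(-i)^d/\mathrm{vol}(\mathbb{S}^d)$. The following holds for every
cutoff.
\begin{enumerate}[label=\roman*)]
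\item Without gauge fixing,
\[
  \lim_{\epsilon\to0}\int_{\hh^D}\theta_\epsilon\,O\,P\,e^{iS}\,dA
  =\cE[O\circ w].
\]
\item If $O$ is $SO(d)$ invariant, then
\[
  \lim_{\epsilon\to0}Z_\epsilon[O]
  =c_d\;\cE\Big[\sum_{j=1}^r(-1)^{j-1}(O\circ w)_j\Big].
\]
\item If $O$ is Lorentz invariant, then
\[
  \lim_{\epsilon\to0}Z_\epsilon[O]
  =c_d\,\chi(\mathbb{RP}^{r-1})\,\cE[O\circ w]
  =\begin{cases}c_d\,\cE[O\circ w],& r\text{ odd},\\
  0,& r\text{ even}.\end{cases}
\]
\end{enumerate}
\end{thm}

The proof rests on the fact that $S$ increases along the flow
$\varphi_t$, at a rate comparable to the Euclidean action. This gives
convergence. It also shows in which direction the contour may be moved
off the real domain. Along the deformation $\Delta$ remains a polynomial,
and it arrives as the Euclidean Faddeev--Popov determinant with its sign.

For odd $r$ the Lorentz invariant expectation values of the two models
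coincide whenever $\cE[1]\neq0$. For even $r$ they are of the form $0/0$.
The two corollaries describe how this quotient is resolved. The first
concerns Gaussian cutoffs and involves the positive function
\[
  W=\lambda_1-\lambda_2+\lambda_3-\dots-\lambda_r .
\]

\begin{cor}\label{cor1}
Let $r$ be even and
$\theta_\epsilon=\exp\big(-\epsilon(a|A_0|^2+b|\bA|^2)\big)$ with
$\operatorname{Re}a,\operatorname{Re}b>0$. Let $O$ be a Lorentz invariant
polynomial with $\deg O+2<k_c$. Then
\[
  Z_\epsilon[O]=-\epsilon\,(a+b)\,c_d\,\omega_0^2\;\cE[W\cdot(O\circ w)]
  +o(\epsilon).
\]
If $\cE[W]\neq0$, it follows that
\[
  \lim_{\epsilon\to0}\langle O\rangle_\epsilon
  =\frac{\cE[W\cdot(O\circ w)]}{\cE[W]},\qquad
  \lim_{\epsilon\to0}\epsilon\,\langle|A_0|^2\rangle_\epsilon
  =\lim_{\epsilon\to0}\epsilon\,\langle|\bA|^2\rangle_\epsilon
  =-\frac1{a+b}.
\]
\end{cor}

The second corollary needs no non-vanishing hypothesis. Let $m=0$ and
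$q=DM+p$. Rescaling the integration variables gives the Schwinger--Dyson
identity $\langle S\rangle=iq/4$ in the Euclidean model, and formally in
the Lorentzian model too. By a \emph{size function} we mean a smooth
positive function $\nu$ on $\hh^D\setminus\{0\}$ which is homogeneous of
degree one and invariant under $SO(d)\times SU(N)$.

\begin{cor}\label{cor2}
Let $r$ be even and $m=0$. Consider the cutoffs
$\theta_\epsilon=\exp(-\epsilon\nu^s)$, where $\nu$ is a size function and
$0<s<k_c$.
\begin{enumerate}[label=\roman*)]
\item If $\langle S\rangle_\epsilon$ is defined for all small $\epsilon$
  and has a limit, the imaginary part of the limit is at least
  $(q+s)/4$. Thus none of these cutoffs reproduces the Schwinger--Dyson
  identity.
\item There is a size function $\nu$ such that
\[
  \lim_{\epsilon\to0}\langle S\rangle_\epsilon=\frac i4\,(q+s)
\]
  for all $s$ outside a discrete subset of $(0,k_c)$. In the bosonic
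  models one may take $\nu=|A|$.
\end{enumerate}
\end{cor}

\begin{rem}
The convergence factor proposed in \cite[eq.~(34)]{ANPY} is
\[
  \exp\Big(\tfrac i2N\gamma\big(e^{i\delta_0}|A_0|^2
  -e^{-i\delta_1}|\bA|^2\big)\Big)
\]
with $\gamma>0$ and small angles $\delta_0,\delta_1>0$. For fixed angles
and $\gamma\to0$ this is a Gaussian cutoff of the massless model, and
corollary \ref{cor1} applies. We prove nothing about the opposite order
of limits, in which the angles are sent to zero at fixed $\gamma>0$.
There the action has non-trivial real critical points and the argument
of section \ref{osc} fails. Nor do we treat limits in which
$N\to\infty$ is taken before the cutoff is removed.
\end{rem}

\section{Examples}\label{Examples}

\subsection{The type IIB model}

Here $D=10$, $m=0$, $k_c=14$ and $q=18(N^2-1)$. One has $r=3$ for $N=2$,
$r=8$ for $N=3$, and $r=10$ for $N\geq4$.

For $N=2$ the gauge-fixed model is therefore equivalent to the Euclidean
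one. For every $N\geq3$ its partition function vanishes, and so does the
integral of every Lorentz invariant polynomial of degree less than $14$.
By corollary \ref{cor2}, suitable positive cutoffs give
\[
  \lim_{\epsilon\to0}\langle S\rangle_\epsilon
  =\frac{9i}2(N^2-1)+\frac{is}4
\]
with $s$ ranging over $(0,14)$ minus a discrete set. Hence gauge fixing
does not define cutoff independent expectation values for this model.

\subsection{Bosonic $2\times2$ matrices in five dimensions}

This is the model simulated in \cite{CNT}. Here $r=3$, and the sum over
copies can be seen directly. Write $A_\mu=\sum_aA_\mu^a\sigma_a/\sqrt2$
with the Pauli matrices $\sigma_a$, and let $g_1<0<g_2<g_3$ be the
eigenvalues of the $3\times3$ matrix $A^a_\mu A^{b\mu}$. The singular
value decomposition of $\bA$ turns $\Delta\,d\sigma$ into a constant
multiple of
\[
  |g_1g_2g_3|^{(D-4)/2}\,(g_2-g_1)(g_3-g_1)(g_3-g_2)\,dg_1\,dg_2\,dg_3 ,
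\]
and $S=2(g_1g_2+g_1g_3+g_2g_3)+m(g_1+g_2+g_3)$. The substitution $w$ puts
all three variables on the ray $e^{\pi i/4}\mathbb{R}_+$. On this ray
$g_1$ lies before, between or after $g_2$ and $g_3$. Each of the three
regions is a copy of the Euclidean domain, and their signs are $+,-,+$.

Consequently $\langle\tr A_\mu A^\mu\rangle$ is the same function of
$\gamma<0$ in the two models. The differences reported in \cite{CNT} for
small negative $\gamma$ cannot be a property of the integrals as defined
here. Their findings for $\gamma>0$ are not affected by our result. Since
$r=5$ for $N\geq3$, the equivalence in five dimensions holds for all $N$.

\subsection{The bosonic model in ten dimensions}

Let $m=0$ and $N\geq3$, so that $r$ is even and $k_c=16N-26$. The
Euclidean weight is positive up to a constant phase, hence
$\cE[W]\neq0$. With the cutoff $e^{-\epsilon|A|^2}$, Lorentz invariant
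polynomials of degree less than $k_c-2$ converge to their averages in
the Euclidean model reweighted by $W$. The extents of time and space
behave as
\[
  \langle\tr A_0^2\rangle_\epsilon\sim-\frac1{2\epsilon},\qquad
  \sum_{i=1}^9\langle\tr A_i^2\rangle_\epsilon\sim-\frac1{2\epsilon}.
\]
Their leading terms are negative and are determined by the cutoff alone.

\section{Proof}\label{Proof}

We treat the integrals with and without gauge fixing together. Let
$(\tau,F)$ stand for either $(dA,P)$ or $(d\sigma,P\Delta)$. Under
$(A_0,\bA)\mapsto(t_0A_0,t_1\bA)$ with $t_0,t_1>0$, the measure $\tau$
scales by $t_0^{n_0}t_1^{n_1}$, where
\begin{equation}\label{bidegree}
  (n_0,n_1)=(M,\,dM)\qquad\text{or}\qquad(n_0,n_1)=(M-d,\,dM-d),
\end{equation}
respectively. The homogeneous polynomial $F$ is a finite sum of
polynomials $G$ that are homogeneous in $A_0$ and in $\bA$ separately. We
call them the \emph{components} of $F$. We also put
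\[
  U=E+B+m|A|^2 .
\]

Section \ref{copies} counts Gribov copies on the Euclidean side and
derives the bounds needed later. Section \ref{osc} removes the cutoff.
Section \ref{rot} deforms the contour and completes the proof of the
theorem. The corollaries are proved in section \ref{cors}.

\subsection{Gribov copies in the Euclidean domain}\label{copies}

Let
\[
  \Delta_E(X)=\det\big(|X_0|^2\delta_{ij}-\tr X_iX_j\big)_{i,j=1}^d .
\]
Since $\omega_1^2=-\omega_0^2$, we have
\begin{equation}\label{FPw}
  \Delta\circ w=\omega_0^{2d}\,\Delta_E .
\end{equation}

\begin{lem}\label{lem1}
Let $f$ be a measurable $SO(d)$ invariant function on $\Sigma$.
\begin{enumerate}[label=\roman*)]
\item If $f\geq0$, then
\[
  \int_\Sigma f\,|\Delta_E|\,d\sigma
  =\frac2{\mathrm{vol}(\mathbb{S}^d)}\int_{\hh^D}\sum_{j=1}^rf_j\,dX .
\]
\item If $f\Delta_E$ is integrable, then
\[
  \int_\Sigma f\,\Delta_E\,d\sigma
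  =\frac2{\mathrm{vol}(\mathbb{S}^d)}\int_{\hh^D}\sum_{j=1}^r(-1)^{j-1}f_j\,dX .
\]
\item Let $G$ be a component of $F$ and $0\leq k<k_c$. Then for all
  sufficiently large $n$,
\[
  \int(1+|A|)^k\,(1+U)^{-n}\,|G|\,d\tau<\infty .
\]
\end{enumerate}
\end{lem}

\subsubsection{Proof of i) and ii)}

Consider
\[
  \mathcal{B}=\{(u,X)\in\mathbb{S}^d\times\hh^D\mid R_u^{-1}X\in\Sigma\}.
\]
This is a bundle over $\mathbb{S}^d$ with fibre $\Sigma$, of total
dimension $DM$. Because $d\sigma$ is $SO(d)$ invariant, $\mathcal{B}$
carries the $SO(D)$ invariant measure $du\,d\sigma$. The projection
$\pi(u,X)=X$ is equivariant, so it suffices to compute its Jacobian at
$u=e_0$.

Rotate $Y\in\Sigma$ by small angles $\xi_i$ in the planes $(0,i)$. To
first order the result is $X_0=Y_0-\sum_j\xi_jY_j$ and
$X_i=Y_i+\xi_iY_0$. Hence
\[
  \tr X_0X_i=\sum_j\big(|Y_0|^2\delta_{ij}-\tr Y_iY_j\big)\xi_j+O(|\xi|^2).
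\]
Along $\Sigma$, Lebesgue measure is by definition the product of
$d\sigma$ and the differentials of the functions $\tr X_0X_i$. The
Jacobian of $\pi$ therefore has modulus $|\Delta_E(Y)|$.

A pair $(u,X)$ belongs to $\mathcal{B}$ exactly when $u$ is an eigenvector
of $T(X)$ with non-zero eigenvalue. So for almost every $X$ the fibre
$\pi^{-1}(X)$ consists of the $2r$ points $\pm u_j$. The area formula now
gives i).

At the points $\pm u_j$ we have
\[
  \Delta_E\big(R_{\pm u_j}^{-1}X\big)
  =\lambda_j^{D-r}\prod_{l\leq r,\;l\neq j}(\lambda_j-\lambda_l),
\]
which has sign $(-1)^{j-1}$. Formula i) extends by linearity to
integrable complex functions. Applying it to
$f\operatorname{sgn}\Delta_E$ gives ii).

\subsubsection{Proof of iii)}

Let $U_0=E+B$ if $m=0$, and $U_0=m|A|^2$ if $m>0$. This function is
homogeneous and $SO(D)$ invariant, and $U_0\leq U$. We claim that
\begin{equation}\label{step}
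  \int|X|^k\,|F(wX)|\,e^{-cU_0}\,d\tau<\infty\qquad\text{for all }c>0.
\end{equation}
By homogeneity it is enough to take $c=1$. For $\tau=dA$ the claim is
\eqref{AWbound} if $m=0$, and it is obvious if $m>0$. For $\tau=d\sigma$
it follows from the case $\tau=dA$ by \eqref{FPw} and part i), because
$|X|$, $|P\circ w|$ and $U_0$ are $SO(D)$ invariant.

By Lagrange interpolation in $t$, each component $G(X)$ is a finite
linear combination of the functions $(F\circ w)(tX_0,\bX)$ with $t>0$. The
substitution $X_0\mapsto X_0/t$ multiplies $\tau$ by a constant and
changes $|X|$ and $U_0$ by factors bounded above and below. So
\eqref{step} also holds with $G$ in place of $F\circ w$. By homogeneity
that integral is a constant times a power of $c$. We integrate it against
$c^{n-1}e^{-c}\,dc$ with $n$ large and find that
$|X|^k(1+U_0)^{-n}|G|$ is integrable. Using this for the exponents $0$ and
$k$ proves iii).

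In particular the homogeneous measure $|G|\,d\tau$ gives the unit ball
finite mass, and so has polynomial growth. All integrals with a cutoff
are therefore absolutely convergent.

\subsection{Removing the cutoff}\label{osc}

On a function of degree $l_0$ in $A_0$ and $l_1$ in $\bA$, the vector field
$V$ acts by multiplication with $l_1-2l_0$. Hence
\[
  VS=4B+2E+2m|\bA|^2+4m|A_0|^2 .
\]
Since $m\geq0$, this gives
\begin{equation}\label{virial}
  VS\geq2U,\qquad|V^jS|\leq4^jU\quad(j\geq0).
\end{equation}
The first inequality is a quantitative form of the known fact that the
massless action has no critical points other than commuting matrices
\cite[appendix A]{Ste}. We combine it with the usual definition of
oscillatory integrals by partial integration \cite[section 7.8]{Hor}.

\begin{lem}\label{lem2}
For each component $G$ of $F$ there is a linear functional $I_G$ on
$\bigcup_{0\leq k<k_c}\cS^k$ with the following properties.
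\begin{enumerate}[label=\roman*)]
\item If all $V^jg$ are integrable with respect to $|G|\,d\tau$, then
  $I_G(g)=\int g\,e^{iS}G\,d\tau$.
\item If $g_\epsilon\to g$ boundedly in $\cS^k$ with $k<k_c$, then
  $I_G(g_\epsilon)\to I_G(g)$.
\item If all $V^jg_s$ are holomorphic in a parameter $s$, and $g_s$ obeys
  the bounds of some $\cS^k$ with $k<k_c$ locally uniformly in $s$, then
  $I_G(g_s)$ is holomorphic.
\end{enumerate}
\end{lem}

\subsubsection{Proof of lemma \ref{lem2}}

By homogeneity there is a real number $\kappa$ such that
\[
  \int(h\circ\varphi_t)\,G\,d\tau=e^{-\kappa t}\int h\,G\,d\tau
\]
for all integrable $h$, and the same holds with $|G|$ in place of $G$.
Suppose that $h$ is smooth and that $h$ and $Vh$ are integrable. Integrate
the identity $h\circ\varphi_t-h=\int_0^t(Vh)\circ\varphi_{t'}\,dt'$ against
$G\,d\tau$ and apply Fubini's theorem. This yields
\begin{equation}\label{ibp}
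  \int(Vh+\kappa h)\,G\,d\tau=0 .
\end{equation}

Define
\[
  Lg=(1+i\kappa+iV)\,\frac g{1+VS}.
\]
By \eqref{virial} we have $|V^j(1+VS)^{-1}|\leq C_j(1+U)^{-1}$. Induction
on $n$ then gives
\begin{equation}\label{gain}
  |V^jL^ng|\leq C_{j,n}\,(1+U)^{-n}\sum_{l\leq j+n}|V^lg| .
\end{equation}
If $g$ and $Vg$ are integrable, then so are $h=g\,e^{iS}/(1+VS)$ and $Vh$.
Since $i(Vh+\kappa h)=(Lg-g)\,e^{iS}$, equation \eqref{ibp} says that
\begin{equation}\label{Linv}
  \int g\,e^{iS}G\,d\tau=\int(Lg)\,e^{iS}G\,d\tau .
\end{equation}

For $g\in\cS^k$ with $k<k_c$ we now set
\[
  I_G(g)=\int(L^ng)\,e^{iS}G\,d\tau
\]
with $n$ large. By \eqref{gain} and lemma \ref{lem1} iii), all $V^jL^ng$
are integrable. So the integral exists, and by \eqref{Linv} it does not
depend on $n$. Property i) follows by iterating \eqref{Linv}. Properties
ii) and iii) follow by dominated convergence, with the majorant supplied
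by \eqref{gain}.

\medskip
We write $I=\sum_GI_G$. Let $O$ be a polynomial of degree $k<k_c$. Then
$\theta_\epsilon O\to O$ boundedly in $\cS^k$ for every cutoff, and the
lemma gives
\begin{equation}\label{limit}
  \lim_{\epsilon\to0}\int\theta_\epsilon\,O\,F\,e^{iS}\,d\tau=I(O).
\end{equation}

\subsection{Deformation into the Euclidean domain}\label{rot}

It remains to compute $I(O)$. For $z\in\mathbb{C}^2$ let
$w_z(A)=(e^{z_0}A_0,\,e^{z_1}\bA)$.

\begin{lem}\label{lem3}
For every polynomial $O$ of degree less than $k_c$,
\[
  I(O)=\omega_0^{n_0}\omega_1^{n_1}\int(OF)(wX)\,e^{-S_E(X)}\,d\tau(X),
\]
and the integral converges absolutely.
\end{lem}

We first show how the theorem follows. For $\tau=dA$, lemma \ref{lem3} and
\eqref{limit} are part i) of theorem \ref{main}. For $\tau=d\sigma$ we
insert \eqref{bidegree} and \eqref{FPw}. The phases combine to
\[
  \omega_0^{M-d}\,\omega_1^{dM-d}\,\omega_0^{2d}
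  =(-i)^d\,\omega_0^M\omega_1^{dM},
\]
so that
\[
  \lim_{\epsilon\to0}Z_\epsilon[O]=(-i)^d\,\omega_0^M\omega_1^{dM}
  \int_\Sigma(O\circ w)\,(P\circ w)\,e^{-S_E}\,\Delta_E\,d\sigma .
\]
The factor $(P\circ w)\,e^{-S_E}$ is $SO(D)$ invariant. Hence lemma
\ref{lem1} ii) gives part ii) of the theorem. If $O$ is Lorentz
invariant, then $(O\circ w)_j=O\circ w$ for all $j$. Since
$\sum_{j=1}^r(-1)^{j-1}=\chi(\mathbb{RP}^{r-1})$, part iii) follows.

\subsubsection{Proof of lemma \ref{lem3}: Moving the contour}

By linearity we may assume that $O$ is homogeneous in $A_0$ and in $\bA$.
Put
\[
  \Phi(z)=e^{n_0z_0+n_1z_1}\int\big(OFe^{iS}\big)(w_zA)\,d\tau(A).
\]
For $z_0=x_0+i\alpha$ and $z_1=x_1+i\beta$ we have
\begin{align*}
  \operatorname{Re}\,iS(w_zA)={}&-e^{4x_1}\sin(4\beta)\,B
  +e^{2x_0+2x_1}\sin(2\alpha+2\beta)\,E\\
  &-m\,e^{2x_1}\sin(2\beta)\,|\bA|^2+m\,e^{2x_0}\sin(2\alpha)\,|A_0|^2 .
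\end{align*}
On the connected tube
\[
  \mathcal{T}=\{z\mid0<\beta<\pi/4,\ \ -\pi/2<\alpha<-\beta\}
\]
this is at most $-cU$, with $c>0$ locally uniform in $z$. By lemma
\ref{lem1} iii), the integral converges absolutely and $\Phi$ is
holomorphic on $\mathcal{T}$.

A real translation of $z$ is a change of integration variables and leaves
$\Phi$ unchanged. Therefore $\Phi$ is constant on $\mathcal{T}$. Its value
at the point $z=(-3\pi i/8,\,\pi i/8)\in\mathcal{T}$ is the right hand side
in the lemma.

\subsubsection{Proof of lemma \ref{lem3}: Reaching the real domain}

Now take $z=(-2i\delta,\,i\delta)\in\mathcal{T}$ with small $\delta>0$. Write
\[
  e^{iS\circ w_z}=e^{iS}\psi_\delta,\qquad
  \psi_\delta=\exp(iS\circ w_z-iS).
\]
The exponent of $\psi_\delta$ is a linear combination of $B$, $E$,
$m|\bA|^2$ and $m|A_0|^2$. Its coefficients are $O(\delta)$, and their real
parts are $-\sin4\delta$ or $-\sin2\delta$, hence at most $-\delta$. Each of
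the four terms is an eigenfunction of $V$. It follows that
\[
  |\psi_\delta|\leq e^{-\delta U},\qquad
  |V^j\psi_\delta|\leq C_j\,\delta U\,(1+\delta U)^{j-1}e^{-\delta U}
  \quad(j\geq1).
\]
Thus $\psi_\delta\to1$ boundedly in $\cS^0$. For fixed $\delta$, all
$V^j(O\psi_\delta)$ are integrable with respect to $|G|\,d\tau$ by lemma
\ref{lem1} iii). Lemma \ref{lem2} i) therefore gives
\[
  \Phi(-2i\delta,\,i\delta)=\sum_Ge^{i\delta\kappa_G}\,I_G(O\psi_\delta),
\]
where the real numbers $\kappa_G$ depend only on the degrees of $O$, $G$
and $\tau$. By lemma \ref{lem2} ii), the right hand side tends to $I(O)$ as
$\delta\to0$. The constant value of $\Phi$ is therefore $I(O)$. This proves
lemma \ref{lem3} and theorem \ref{main}.

\subsection{Resolving the quotient $0/0$}\label{cors}

From now on $(\tau,F)=(d\sigma,P\Delta)$ and $r$ is even. Thus $I(O)=0$ for
every Lorentz invariant polynomial $O$ of degree less than $k_c$.

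Let $h$ be smooth on $\hh^D\setminus\{0\}$, homogeneous of degree $s>0$, and
with $\operatorname{Re}h>0$. Since $V$ commutes with dilations,
$|V^jh|\leq C_j|A|^s$. For $j\geq1$, the function
$e^{\epsilon h}V^je^{-\epsilon h}$ is the sum of $-\epsilon V^jh$ and of
products of at least two factors $\epsilon V^lh$. Hence
\[
  |V^je^{-\epsilon h}|\leq C_j\,\epsilon|A|^s\,(1+\epsilon|A|^s)^{j-1}
  e^{-c\epsilon|A|^s}.
\]
Also $|e^{-\epsilon h}-1|\leq\epsilon|h|$. So $\theta_\epsilon=e^{-\epsilon h}$
is a cutoff, and $(\theta_\epsilon-1)/\epsilon\to-h$ boundedly in $\cS^s$. If
$O$ is Lorentz invariant and $\deg O+s<k_c$, lemma \ref{lem2} gives
\begin{equation}\label{first}
  Z_\epsilon[O]=I\big((\theta_\epsilon-1)O\big)
  =-\epsilon\,I(hO)+o(\epsilon).
\end{equation}

\subsubsection{Proof of corollary \ref{cor1}}

Take $h=a|A_0|^2+b|\bA|^2=(a+b)|A_0|^2+bQ$. Since $Q$ is Lorentz invariant,
$I(QO)=0$. If the $j$-th principal axis of $X$ is the time axis, then
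$|X_0|^2=\lambda_j$. So theorem \ref{main} ii) gives
\[
  I(|A_0|^2O)=c_d\,\omega_0^2\;\cE[W\cdot(O\circ w)].
\]
Together with \eqref{first} this is the first assertion. Moreover,
$Z_\epsilon[|A_0|^2]$ and $Z_\epsilon[|\bA|^2]$ both tend to
$c_d\,\omega_0^2\,\cE[W]$. The remaining assertions follow on dividing by
$Z_\epsilon[1]$.

\subsubsection{Proof of corollary \ref{cor2}}

Take $h=\nu^s$. The measure $P\Delta\,d\sigma$ is homogeneous of degree $q$,
and $S$ is homogeneous of degree four. Substitute $A\mapsto tA$ in
$Z_\epsilon[1]$ and differentiate at $t=1$. This gives
\[
  q\,Z_\epsilon[1]+4i\,Z_\epsilon[S]-s\epsilon\,Z_\epsilon[\nu^s]=0 .
\]
Wherever $Z_\epsilon[1]\neq0$, we can write this as
\begin{equation}\label{SD}
  \langle S\rangle_\epsilon=\frac i4\,(q+s\rho_\epsilon),\qquad
  \rho_\epsilon=\epsilon\,\partial_\epsilon\log Z_\epsilon[1]
  =-\epsilon\,\frac{Z_\epsilon[\nu^s]}{Z_\epsilon[1]} .
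\end{equation}
If $\rho_\epsilon$ has a limit $\rho$, then
$\log|Z_\epsilon[1]|/\log\epsilon\to\operatorname{Re}\rho$. By \eqref{first}
we have $Z_\epsilon[1]=O(\epsilon)$, so $\operatorname{Re}\rho\geq1$. This
proves i).

For ii), put $f(s)=I(\nu^s)$. By \eqref{first} and lemma \ref{lem2},
\[
  Z_\epsilon[1]=-\epsilon f(s)+o(\epsilon),\qquad Z_\epsilon[\nu^s]\to f(s).
\]
If $f(s)\neq0$, then $\rho_\epsilon\to1$, and \eqref{SD} gives the asserted
limit. It remains to choose $\nu$ so that the zeros of $f$ are isolated.

In polar coordinates $A=t\hat A$ with $|\hat A|=1$ we have
$P\Delta\,d\sigma=t^{q-1}dt\,d\mu(\hat A)$. Here $\mu$ is a finite complex
measure, invariant under $SO(d)\times SU(N)$. Let
$\eta\in C_c^\infty(\mathbb{R})$ be equal to $1$ near $0$. Then
\[
  f(s)=I\big((1-\eta(\nu))\,\nu^s\big)
  +\int\frac{d\mu(\hat A)}{\nu(\hat A)^q}\int_0^\infty\eta(t)\,t^{s+q-1}
  \exp\Big(\frac{it^4S(\hat A)}{\nu(\hat A)^4}\Big)\,dt .
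\]
The first term is holomorphic for $\operatorname{Re}s<k_c$ by lemma
\ref{lem2} iii). The second is holomorphic for $\operatorname{Re}s>-q$. So
$f$ extends to the strip between these two lines, and
\[
  \lim_{s\downarrow-q}\,(s+q)f(s)=\int\nu^{-q}\,d\mu .
\]
If the right hand side is not zero, then $f$ does not vanish identically
and its zeros are isolated.

In the bosonic models $\mu$ is positive, and any $\nu$ will do. In general
$\mu\neq0$. Indeed, $\Delta>0$ on $\Sigma$. If $P$ vanished on $\Sigma$, then
so would its parts of fixed degree in $A_0$, and hence so would $P\circ w$.
This is impossible, because $P\circ w$ is a non-zero $SO(D)$ invariant
polynomial and every $X\neq0$ can be rotated into $\Sigma$.

A non-zero invariant measure has non-zero integral against some smooth
real invariant function on the unit sphere. Such a function is a
difference of two strictly positive ones, and at least one of these has
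non-zero integral. We take it to be $\nu^{-q}$. This proves corollary
\ref{cor2}.

\appendix
\section{The gauge-fixed measure as a quotient}\label{App}

For completeness we recall the construction of \cite{ANPY}. Let
$M\geq D$. Then $T_{\mu\nu}=\tr A_\mu A_\nu$ is positive definite for almost
every $A$, so there is a Lorentz frame in which it is diagonal. Relative
to the metric $\mathrm{diag}(-1,1,\dots,1)$ it has one negative eigenvalue,
with a timelike eigenvector, and $d$ positive eigenvalues, with spacelike
eigenvectors. The timelike eigendirection is therefore unique. The
configuration lies in $\Sigma$ exactly in those frames which have this
direction as time axis.

Let $H^d$ be the hyperboloid of future unit timelike vectors. It follows
that the map $H^d\times\Sigma\to\hh^D$, which applies a boost to a point of
$\Sigma$, covers almost every $A$ exactly once. A small boost with
parameters $\xi_j$ changes $\tr A_0A_i$ by
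$\sum_j(|A_0|^2\delta_{ij}+\tr A_iA_j)\,\xi_j$. As in section \ref{copies},
this gives
\[
  dA=\Delta\,d\sigma\;d\mathrm{vol}_{H^d}.
\]
Thus the Lorentzian gauge fixing is exact and free of copies. The copies
in theorem \ref{main} appear only after the contour has been moved.

\end{document}
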